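\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\Rd}{{\mathbb R^n}}
\newcommand{\Td}{{\mathbb T^n}}
\newcommand{\diver}{\nabla\cdot}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\ut}{{\underline t}}
\newcommand{\pol}{{\mathrm{pol}}}
\newcommand{\dif}{{\mathrm{dif}}}
\newcommand{\TV}{{\mathrm{TV}}}
\DeclareMathOperator{\Capa}{Cap}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

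\begin{document}
\title{Aggregation--Diffusion equations with fast diffusion\\ and arbitrary measures as initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When aggregation competes with fast diffusion $\Delta\rho^m$, the equilibria may contain Dirac deltas, so the natural phase space is the set of all probability measures. We prove that, on the torus and for smooth confinement and interaction potentials, the evolution problem has a unique global solution for every probability measure and every $0<m<1$. We also determine its singular part. The portion of the datum that lies on a set of zero Bessel capacity $C_{2,1/(1-m)}$ is transported by the drift and never diffuses. The rest becomes an integrable function at once, and remains so for all finite times. In the whole space we construct solutions with the same structure for every datum of finite energy, for the kernels $|x|^\lambda$, $\lambda\ge2$, of the reverse Hardy--Littlewood--Sobolev inequality. The uniqueness proof uses neither displacement convexity nor boundedness of solutions, both of which fail for small $m$. It rests on a logarithmic stability estimate for Newtonian potentials.
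\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.} 35K55, 35K67, 35A02, 35R06, 35Q84, 31B15.

\noindent{\bf Keywords:} Fast diffusion, aggregation, measure solutions, uniqueness, capacity, Dirac delta.

\section{Introduction}

Aggregation--Diffusion equations with fast diffusion are among the simplest gradient flows whose equilibria can be singular measures. In this paper we study, for $0<m<1$ and $n\ge3$,
\begin{equation}\label{eq:P}\tag{P}
\frac{\partial\mu}{\partial t}=\Delta\rho^m+\diver\big(\mu\,\nabla(V+W*\mu)\big).
\end{equation}
Here $\mu_t$ is a probability measure, $\rho_t$ is the density of its absolutely continuous part, and $W$ is even. Formally, \eqref{eq:P} is the $2$-Wasserstein gradient flow of the relaxed free energy
\[
\cF[\mu]=-\tfrac1{1-m}\int\rho^m\diff x+\int V\diff\mu+\tfrac12\int W*\mu\diff\mu .
\]
For $V=0$ and $W=|x|^\lambda/\lambda$, minimising $\cF$ amounts to finding the best constant in a reverse Hardy--Littlewood--Sobolev inequality \cite{CDDFH}. Carrillo, Delgadino, Frank and Lewin \cite{CDFL} found that the minimiser can contain a Dirac delta. Radial solutions that develop a delta as $t\to\infty$ were constructed by Carrillo, G\'omez-Castro and V\'azquez \cite{CGV} for $W=0$, and by Carrillo, Fern\'andez-Jim\'enez and G\'omez-Castro \cite{CFG} with interaction.

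Those solutions start from integrable functions, so their limits lie outside the class in which the equation was solved. To give a meaning to the evolution from a general probability measure is posed as an open problem in \cite{CDFL}, as is the formation of singularities in finite time. We will show that
\begin{enumerate}[label=\roman*)]
\item every probability measure of finite energy generates a global solution, both on the torus and in $\Rd$ for the kernels of \cite{CDFL} with $\lambda\ge2$;
\item the singular part of this solution is given by an exact formula;
\item on the torus the solution is unique and depends continuously on the datum.
\end{enumerate}

\paragraph{Main assumptions and discussion of the main results.}
For $m\ge1-\frac1n$ the internal energy is displacement convex \cite{McC}, and measure data fall within the theory of \cite{AGS}. For slow diffusion and singular kernels, Lisini and Mainini \cite{LM} recently obtained uniqueness for measure data from a smoothing effect into $L^\infty$. However, the deltas of \cite{CDFL,CGV,CFG} require $m<1-\frac2n$. In that range there is no displacement convexity, and integrable data need not become bounded \cite{Vaz}. If $W\neq0$, there is no comparison principle either. The uniqueness theorem of \cite{CFG} concerns bounded solutions, and in this range we know of none for $W\ne0$ that covers even all data in $L^1$. Existence for integrable data and rough given drifts is studied in \cite{HKK}.

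The equation $u_t=\Delta u^m$ indicates what to expect. Brezis and Friedman \cite{BF} showed that a Dirac delta does not diffuse if $m\le1-\frac2n$. Pierre \cite{P87} proved that a measure is the initial trace of a function-valued solution exactly when it does not charge the null sets of the Bessel capacity $C_{2,p}$, where
\[
p=\frac1{1-m},\qquad q=\frac1m .
\]
We keep these conjugate exponents throughout. For bounded nonlinearities, measure-valued solutions are treated in \cite{PST} without drift, and in \cite{FLST} with a given drift in one dimension.

We call a set \emph{polar} if it has zero $C_{2,p}$ capacity. Every finite non-negative measure splits uniquely as
\[
\mu=\mu^\dif+\mu^\pol,
\]
where $\mu^\pol$ is carried by a polar set and $\mu^\dif$ vanishes on polar sets. It is convenient to define solutions first for a given drift $b(t,x)$:
\begin{equation}\label{eq:Pb}\tag{P$_b$}
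\partial_t\mu+\diver(b\mu)=\Delta\rho^m .
\end{equation}

\begin{definition}\label{def:sol}
A narrowly continuous curve $(\mu_t)_{t\ge0}$ of probability measures is a \emph{solution} of \eqref{eq:Pb} if
\begin{enumerate}[label=(\alph*)]
\item \eqref{eq:Pb} holds in the sense of distributions;
\item for a.e.\ $t$, the singular part of $\mu_t$ is carried by a polar set;
\item in each bounded space-time cylinder there is $L\ge0$ such that, for all $k>0$, the truncation $z=\min\{\rho,ke^{Lt}\}$ satisfies $\partial_tz+\diver(bz)\ge\Delta z^m$ in distributions.
\end{enumerate}
It is a solution of \eqref{eq:P} if this holds with $b=-\nabla(V+W*\mu)$.
\end{definition}

Condition (c) is an entropy condition. Classical solutions satisfy it by Kato's inequality, since $ke^{Lt}$ is a supersolution when $L\ge|\diver b|$. Without (b) uniqueness is false, see Section \ref{sec:final}.

\paragraph{The potential function.}
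The mass function used in \cite{CGV,CFG} is only available for radial solutions. We work instead with the Newtonian potential $\Gamma u$ of a solution $u$, as Pierre \cite{P82} did for pure diffusion. Diffusion preserves the order of potentials. A drift destroys this property, because it adds a singular integral to the equation for $\Gamma u$.

We deal with this term as follows. After removing a set of capacity $O(1/\Lambda)$, the datum gives mass at most $\Lambda r^{n-2p}$ to every ball of radius $r$. The removed mass is almost passive, and the error made in treating it so is a negative power of $\Lambda$. For the remaining mass, the singular integral costs only a factor $\log\Lambda$, provided potentials are measured relative to the potential of the transported datum. Gronwall's lemma then gives errors of size $\Lambda^{Ct-\gamma}$, which vanish as $\Lambda\to\infty$ for small $t$. This last step is the one in Yudovich's uniqueness theorem for the Euler equations \cite{Y}.

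\paragraph{Precise statement of results.}
Let $X_t$ be the flow of the drift, so that $\partial_tX_t=b(t,X_t)$ and $X_0=\mathrm{id}$. Let $\eta_\ee=\ee^{-n}\eta(\cdot/\ee)$, where $\eta$ is any smooth probability density supported in $B_1$. We measure weak distances with
\[
\|\sigma\|_w=\sup\Big\{\int\varphi\diff\sigma:\ \|\varphi\|_{C^2}\le1\Big\}.
\]

\begin{theorem}[Well-posedness for all probability measures]\label{thm:main}
Let $0<m<1$ and $V,W\in C^\infty(\Td)$. For every probability measure $\mu_0$ on $\Td$, problem \eqref{eq:P} has exactly one solution with datum $\mu_0$. It has the following properties.
\begin{enumerate}
\item For every $t>0$,
\begin{equation}\label{eq:structure}
\mu_t=\rho_t+(X_t)_\#\mu_0^\pol,\qquad\rho_t\in L^1 .
\end{equation}
\item There is a vector field $\xi$ with $\xi\mu=b\mu-\nabla\rho^m$ such that, for every $t>0$,
\begin{equation}\label{eq:energy}
\cF[\mu_t]+\int_0^t\!\!\int|\xi|^2\diff\mu_s\diff s\le\cF[\mu_0].
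\end{equation}
\item As $\ee,a\searrow0$, the classical solutions with data $\eta_\ee*\mu_0+a$ converge narrowly to $\mu_t$ for every $t$.
\item There is $C>0$, depending on $\mu_0$, such that any other solution $\widetilde\mu$ satisfies
\[
\|\mu_t-\widetilde\mu_t\|_w\le C\,\|\mu_0-\widetilde\mu_0\|_\TV^{\,1-Ct},\qquad0\le t<1/C .
\]
If $W=0$, the solutions form a contraction semigroup in total variation.
\end{enumerate}
\end{theorem}

In $\Rd$ we treat power-like potentials. For $W=|x|^\lambda/\lambda$ and $V=0$, the range of $m$ below is exactly the one in which $\cF$ is bounded below \cite{CDDFH}.

\begin{theorem}[Existence and structure in $\Rd$]\label{thm:Rn}
Let $V=c_V|x|^\lambda$ and $W=c_W|x|^\lambda$, where $\lambda\ge2$ and $c_V,c_W\ge0$ are not both zero. Let $\frac n{n+\lambda}<m<1$. For every probability measure $\mu_0$ with $\int|x|^\lambda\diff\mu_0<\infty$ there is a global solution of \eqref{eq:P} that satisfies \eqref{eq:structure} and \eqref{eq:energy}.
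\end{theorem}

We do not prove uniqueness in $\Rd$.

\paragraph{The picture for measures on submanifolds.}
By \eqref{eq:structure}, the mass of the singular part is constant for $t>0$. If $m>1-\frac2n$ there are no non-empty polar sets, and every measure is regularised. If $m\le1-\frac2n$, each Dirac delta of the datum keeps its mass and follows the flow. Deltas never merge and no new ones appear. Hence, for these solutions, the concentration observed in \cite{CDFL,CGV,CFG} can only take place in infinite time, whatever the datum.

More generally, mass spread uniformly over a compact $d$-dimensional submanifold stays on the transported submanifold for all time if
\[
m\le1-\frac2{n-d},
\]
and dissolves instantly otherwise. This follows from the comparison between capacities and Hausdorff measures \cite[Section 5.1]{AH}.

\paragraph{Structure of the paper.}
Section \ref{sec:regular} gives estimates for classical solutions that do not depend on the regularity of the datum. In Section \ref{sec:existence} we use them to construct measure solutions. Section \ref{sec:potential} contains the central estimate, on the dependence on the drift. Uniqueness is proved in Section \ref{sec:uniqueness}, and Theorem \ref{thm:Rn} in Section \ref{sec:Rn}. Section \ref{sec:final} discusses sharpness and what is left open. Appendix \ref{app:cap} states the facts on capacities that we quote, and Appendix \ref{app:log} proves the logarithmic inequality.

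\paragraph{A comment on the notation.}
Until Section \ref{sec:Rn} we work on $\Td=\Rd/\mathbb Z^n$, and $|x|$ is the distance to $0$. The Green function $\Gamma$ is fixed by $-\Delta\Gamma=\delta_0-1$ and $\min\Gamma=1$. Thus $\Gamma\ge c|x|^{2-n}$ and $|D^j\Gamma|\le C_j|x|^{2-n-j}$. We write $\Gamma\sigma=\Gamma*\sigma$, so that $-\Delta\Gamma\sigma=\sigma-\int\sigma$. Classical solutions are called $u$, and $v=u^m$. We abbreviate $(X_t)_\#$ to $X_{t\#}$.

\section{The equation with regular data}\label{sec:regular}

A drift is \emph{smooth} if it is Lipschitz in $[0,T]\times\Td$ together with all its spatial derivatives. In this section all data have mass at most $2$. Unless otherwise stated, constants depend only on $n,m,T$ and a bound $L$ for $|Db|$ and $|\diver b|$.

Let $b$ be smooth and let $f$ be smooth and positive. The maximum principle gives the bounds $e^{-Lt}\min f\le u\le e^{Lt}\max f$, so \eqref{eq:Pb} has a unique classical solution $u(t)=S_tf=S^b_tf$, see \cite{LSU}. Mass is conserved, and Kato's inequality gives
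\begin{equation}\label{eq:contraction}
\int(S_tf-S_tf')_+\le\int(f-f')_+ .
\end{equation}
We extend $S_t$ to $L^1_+$ by continuity. The same bounds and a fixed-point argument on the drift give classical solutions of \eqref{eq:P} for smooth $V,W$ and smooth positive data, as in \cite{CFG}.

We also need the \emph{split evolution} $\widehat S_tf$ with step $h\in(0,\frac13]$. It solves $u_t=\Delta u^m$ on each interval $[kh,(k+1)h)$, and at time $kh$, $k\ge1$, it is pushed forward by $X_{kh}\circ X_{(k-1)h}^{-1}$. It conserves mass and satisfies \eqref{eq:contraction}. We set
\[
\ut=h\lfloor t/h\rfloor,\qquad\widehat X_t=X_\ut .
\]
The purpose of splitting is to use the B\'enilan--Crandall inequality \cite{BC}: if $b=0$, then
\begin{equation}\label{eq:BC}
\Delta v=\partial_tu\le\frac{p\,u}t .
\end{equation}

Define the operators
\[
\cD=\partial_t+b\cdot\nabla,\qquad\cK\sigma(x)=\int\big(b(x)-b(y)\big)\cdot\nabla\Gamma(x-y)\,\sigma(y)\diff y .
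\]
An integration by parts shows that
\begin{equation}\label{eq:commutator}
\cD\,\Gamma\sigma=\cK\sigma+\Gamma\big(\partial_t\sigma+\diver(b\sigma)\big),\qquad|\cK\sigma|\le C_0\,\Gamma|\sigma| .
\end{equation}
In particular, transport during a time $\tau$ multiplies the potential of a non-negative function, read along trajectories, by a factor in $[e^{-C_0\tau},e^{C_0\tau}]$. So $\Gamma(X_{t\#}f)\circ X_t$ is comparable to $\Gamma f$. For a classical solution of mass $M$, and with $\alpha=mu^{m-1}$, we find
\begin{equation}\label{eq:two}
(\cD-\alpha\Delta)v=-mv\,\diver b,\qquad(\cD-\alpha\Delta)\Gamma u=\cK u-\frac vp+\int v-\alpha M .
\end{equation}

We use the maximum principle in the following form. If $Q$ and $\Omega>0$ are regular, then $\cN(t)=\max_xQ/\Omega$ is Lipschitz, and for a.e.\ $t$ we have at a maximum point
\begin{equation}\label{eq:max}
\Omega\,\cN'=\cD Q-\cN\,\cD\Omega,\qquad\Delta Q\le\cN\Delta\Omega .
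\end{equation}

Without drift, bounds like the next one are usually derived from \eqref{eq:BC}; compare \cite{BV} for the porous medium range. Our proof avoids \eqref{eq:BC}.

\begin{lemma}[Upper bound]\label{lem:upper}
Let $f$ be smooth and positive, and $u=S_tf$. Then
\[
t\,u^m+\Gamma u\le C\big(1+\Gamma(X_{t\#}f)\big),\qquad0\le t\le T .
\]
The same holds for $\widehat S$ and $\widehat X$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Put $\Omega=1+\Gamma(X_{t\#}f)$. Then $|\cD\Omega|\le C_0\Omega$ and $\Delta\Omega\le2$. By \eqref{eq:commutator}, $\cD\,\Gamma u\le C_0\Gamma u+2$. Integrating along trajectories gives $\Gamma u\le C_1\Omega$.

Now let $Q=tv+p\,\Gamma u$. The terms $v$ and $-p\cdot v/p$ cancel in \eqref{eq:two}, and we get
\[
(\cD-\alpha\Delta)Q\le C(Q+1).
\]
Let $\cN=\max Q/\Omega$, so that $\cN(0)\le p$. If $\cN\ge pC_1+1$, then $tv\ge\Omega\ge1$ at a maximum point, and hence $\alpha=mv^{1-q}\le C$ there. By \eqref{eq:max}, $\cN'\le C\cN$ at almost all such times. Thus $\cN$ is bounded.

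For the split evolution the same inequalities hold between the times $kh$, with $b=0$. At each of these times $v$, $\Gamma u$ and $\Omega$, read along trajectories, change by factors in $[e^{-Ch},e^{Ch}]$. There are at most $T/h$ such times.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\nu\neq0$ be a non-negative measure of mass at most $1$ with $\Gamma\nu\in L^q$. There is $c=c(n,m,L,\nu)>0$ such that, if $f\ge\eta_\ee*\nu$ for some $\ee>0$, then $S_tf\ge c\,t^p$ for $0<t\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to bounded data.}
For $\tau\le1$, the function $\tau^{-p}u(\tau t)$ solves the equation with drift $\tau b(\tau t)$ and a larger datum. So it suffices to take $t=1$ and, by comparison, $f=\eta_\ee*\nu$. By Lemma \ref{lem:upper} and Jensen's inequality,
\[
u(\tfrac12)\le C\big(1+\eta_\ee*(\Gamma\nu)^q\big)\circ X_{1/2}^{-1}.
\]
These functions are uniformly integrable. Hence $\min\{u(\frac12),k\}$ has at least half the mass of $\nu$, for some $k=k(n,m,L,\nu)$. By comparison and density, it remains to bound from below, at time $\frac12$, a classical solution whose datum is at most $k+1$ and has mass $M\ge\nu(\Td)/2$.

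\textbf{Step 2. Bounded data.}
For such a solution $0\le\Gamma u<C_2$ on $[0,\frac12]$. Let $\omega=2(C_2+1)$ and
\[
Y=\beta v-\Gamma u-\omega t+C_2,\qquad\beta>0 .
\]
Then $Y(0)>0$. At a first zero of $Y$ we would have $\beta v\le\omega$, and therefore by \eqref{eq:two}
\[
0\ge(\cD-\alpha\Delta)Y\ge\alpha M-C(1+\omega)\ge mM(\beta/\omega)^{q-1}-C(1+\omega).
\]
Here $C$ does not depend on $\beta$, so this is false for large $\beta$. Thus $Y(\frac12)>0$, which gives $v(\frac12)\ge1/\beta$.
\end{proof}

The next lemma says that mass placed on a set of small capacity hardly takes part in the diffusion.

\begin{lemma}[Trapping]\label{lem:trap}
Let $f\ge f'$ belong to $L^1_+$, let $g\in L^p_+$, and put $\kappa=\|g\|_{L^p}+\int_{\{\Gamma g\le1\}}(f-f')$. Then
\begin{equation}\label{eq:trap1}
\|(S_tf)^m-(S_tf')^m\|_{L^1}\le C\kappa^m,\qquad0\le t\le T.
\end{equation}
With $C$ depending also on $\sup_t\|b\|_{C^2}$,
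\begin{equation}\label{eq:trap2}
\|S_tf-S_tf'-X_{t\#}(f-f')\|_w\le C\kappa^m .
\end{equation}
Both estimates hold for $\widehat S$ and $\widehat X$, uniformly in $h$.
\end{lemma}

\begin{proof}
We may assume $\kappa\le1$. Let $\theta$ be as in \ref{A2} of Appendix \ref{app:cap}. We prove \eqref{eq:trap1} with the smaller quantity $\int(1-\theta(\Gamma g))(f-f')$ in the definition of $\kappa$. By density we can then take $f,f',g$ smooth and positive. Let
\[
\varphi=\theta\big(e^{C_0t}\,\Gamma(X_{t\#}g)\big).
\]
Then $\cD\varphi\ge0$ by \eqref{eq:commutator}, and $\|\varphi\|_{W^{2,p}}\le C\|g\|_{L^p}$ by \ref{A2}. The solutions satisfy $u\ge u'$, and $v,v'$ are bounded in $L^q$ by conservation of mass. Hence
\[
\frac{\diff}{\diff t}\int(u-u')(1-\varphi)=-\int(u-u')\cD\varphi-\int(v-v')\Delta\varphi\le C\|g\|_{L^p}.
\]
So $\int(u-u')(1-\varphi)\le C\kappa$. Since $v-v'\le(u-u')^m$, H\"older's inequality gives
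\[
\int(v-v')\le C\|\varphi\|_{L^p}+\Big(\int(u-u')(1-\varphi)\Big)^m\le C\kappa^m .
\]
For the split evolution we write $\ut$ instead of $t$ in the definition of $\varphi$. Then $\int(u-u')(1-\varphi)$ does not increase at the times $kh$, and the argument is unchanged.

To get \eqref{eq:trap2}, test the equation for $u-u'$ at time $s\le t$ with $\psi\circ X_t\circ X_s^{-1}$, or with $\psi\circ\widehat X_t\circ\widehat X_s^{-1}$, where $\|\psi\|_{C^2}\le1$. Only the diffusion term remains, and \eqref{eq:trap1} controls it.
\end{proof}

We will use this to reduce matters to measures $\nu$ with
\begin{equation}\label{eq:F}\tag{F$_\Lambda$}
\nu(B_r(x))\le\Lambda\,r^{n-2p}\qquad\text{for all }x\text{ and }0<r\le1 .
\end{equation}

\begin{lemma}[Truncation of the datum]\label{lem:frostman}
Let $\mu\ge0$ have mass at most $1$. For $\Lambda\ge2|B_1|$ there are open sets $O_\Lambda$, decreasing in $\Lambda$, such that $\Capa(O_\Lambda)\le C/\Lambda$ and the restriction $\mu^\Lambda$ of $\mu$ to $\Td\setminus O_\Lambda$ has the following property: $\eta_\ee*\mu^\Lambda+a$ satisfies \eqref{eq:F} for all $\ee>0$ and $0\le a\le1$.
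\end{lemma}

\begin{proof}
Let $O_\Lambda$ be the set of points $x$ with $\mu(B_{2r}(x))>\frac\Lambda2r^{n-2p}$ for some $r\le1$. By Vitali's lemma there are disjoint balls $B_{2r_i}(x_i)$ of this kind such that the balls $B_{10r_i}(x_i)$ cover $O_\Lambda$. By \ref{A1}, $\Capa(O_\Lambda)\le C\sum r_i^{n-2p}\le C/\Lambda$. If $B_r(x)$ contains a point $y\notin O_\Lambda$, it lies in $B_{2r}(y)$. Hence $\mu^\Lambda(B_r(x))\le\frac\Lambda2r^{n-2p}$ for every $x$. Mollification preserves this bound, and $a|B_r|\le\frac\Lambda2r^{n-2p}$.
\end{proof}

\section{Existence of measure solutions}\label{sec:existence}

We will use the following remark several times. Suppose that $\sigma\ge0$ is carried by a set $E$ with $\Capa(E)<s^p$. Then there is $g\ge0$ with $\|g\|_{L^p}\le2s$ and $\Gamma g\ge2$ on $E$. The set $\{\Gamma g\le1\}$ is closed and $\sigma$-null, so
\begin{equation}\label{eq:portmanteau}
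\limsup_{\ee\to0}\Big(\|g\|_{L^p}+\int_{\{\Gamma g\le1\}}\eta_\ee*\sigma\Big)\le2s .
\end{equation}

\begin{proposition}[Compactness]\label{prop:compact}
Let $b_j$ be smooth drifts, uniformly Lipschitz in $x$, that converge uniformly to $b$ in $[0,T]\times\Td$. Let $\mu_0\ge0$ have mass at most $1$, let $\ee_j,a_j\searrow0$, and put $u_j(t)=S^{b_j}_t(\eta_{\ee_j}*\mu_0+a_j)$. Along a subsequence,
\[
u_j(t)\to\mu_t\ \text{ narrowly for every }t,\qquad u_j^m\to\rho^m\ \text{ in }L^1((0,T)\times\Td).
\]
The limit is narrowly continuous and satisfies \emph{(a)--(c)} and \eqref{eq:structure}.
\end{proposition}

\begin{proof}
Let $u_j'\le u_j$ be the solution with datum $\eta_{\ee_j}*\mu_0^\dif+a_j$. Both sequences are uniformly Lipschitz in time for $\|\cdot\|_w$. Along a subsequence they therefore converge narrowly, uniformly in $t$.

\textbf{Step 1. The diffuse part is uniformly integrable.}
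By \ref{A3} there are measures $0\le\nu\le\mu_0^\dif$ with $\Gamma\nu\in L^q$ and $\|\mu_0^\dif-\nu\|_\TV$ as small as we like. By \eqref{eq:contraction}, $u_j'(t)$ is within this distance in $L^1$ of the solution with datum $\eta_{\ee_j}*\nu+a_j$. By Lemma \ref{lem:upper}, the latter is bounded by $Ct^{-q}(1+\eta_{\ee_j}*(\Gamma\nu)^q)$ composed with the inverse flow of $b_j$. Hence the functions $u_j'(t)$, $t\ge t_0$, are uniformly integrable for each $t_0>0$. In particular, for every $t>0$ their narrow limit is a function $\rho_t\in L^1$.

\textbf{Step 2. Strong convergence.}
Classical solutions satisfy
\[
\frac{\diff}{\diff t}\int v=(1-m)\int\frac{|\nabla v|^2}u+(1-m)\int v\,\diver b .
\]
By the Cauchy--Schwarz inequality, $\int_0^T\!\int|\nabla v|\le C$. Since $\min\{u,k\}$ is a Lipschitz function of $v$, we obtain
\[
\int_{t_0}^T\|\eta_\delta*u_j'-u_j'\|_{L^1}\diff t\le2T\sup_{t\ge t_0}\|(u_j'-k)_+\|_{L^1}+C_k\delta .
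\]
For fixed $\delta$ the functions $\eta_\delta*u_j'$ converge uniformly. With Step 1, this gives $u_j'\to\rho$ in $L^1((0,T)\times\Td)$.

\textbf{Step 3. The polar part.}
By \eqref{eq:portmanteau} with $s$ arbitrarily small and \eqref{eq:trap1}, $u_j^m-(u_j')^m\to0$ in $L^1$. Thus $u_j^m\to\rho^m$ in $L^1$, and the limit of $u_j-u_j'$ solves $\partial_t\sigma+\diver(b\sigma)=0$ with datum $\mu_0^\pol$. Since $b$ is Lipschitz, $\sigma_t=X_{t\#}\mu_0^\pol$. By \ref{A1} this measure is carried by a polar set, and so it is singular. This proves \eqref{eq:structure}, (a) and (b). Finally, $u_j\to\rho$ a.e.\ along a subsequence, so (c) passes to the limit.
\end{proof}

\begin{corollary}[Existence for \eqref{eq:P}]\label{cor:existence}
Under the hypotheses of Theorem \ref{thm:main}, let $u_j$ be classical solutions of \eqref{eq:P} with data $f_j=\eta_{\ee_j}*\mu_0+a_j$. A subsequence converges narrowly, for all $t\geq0$, to a solution that satisfies \eqref{eq:structure} and \eqref{eq:energy}.
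\end{corollary}

\begin{proof}
The drifts $b_j=-\nabla(V+W*u_j)$ are uniformly Lipschitz in $(t,x)$, so a subsequence converges locally uniformly. By Proposition \ref{prop:compact} and a diagonal argument, the limit of $u_j$ solves \eqref{eq:P} and satisfies \eqref{eq:structure}.

With $J_j=b_ju_j-\nabla u_j^m$ we have
\begin{equation}\label{eq:energyj}
\cF[u_j(t)]+\int_0^t\!\!\int\frac{|J_j|^2}{u_j}=\cF[f_j].
\end{equation}
Jensen's inequality gives $\int f_j^m\ge\int\rho_0^m$, so $\limsup\cF[f_j]\le\cF[\mu_0]$. The functional $\cF$ is narrowly lower semicontinuous \cite{DT}. So is the dissipation, as a function of the pair $(u_j,J_j)$, see \cite[Theorem 5.4.4]{AGS}. Since $J_j\to b\mu-\nabla\rho^m$ in distributions, \eqref{eq:energy} follows.
\end{proof}

\section{An equation for the potential}\label{sec:potential}

We now compare an exact solution with a split solution that has another drift. The essential point is that the datum enters the exponential rate only through $\log\Lambda$.

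\begin{theorem}[Logarithmic stability with respect to the drift]\label{thm:key}
Let $T\le1$, and let $b,\widetilde b$ be smooth drifts with $\|b(t)\|_{C^3},\|\widetilde b(t)\|_{C^3}\le B$. There are $C$ and $N_0\ge1$, depending only on $n,m,B$, with the following property. Let
\[
\Lambda\ge3,\qquad N_0\le N\le\Lambda/\log\Lambda,\qquad1\le A\le\Lambda,\qquad\zeta\ge0 .
\]
Let $f$ be smooth and positive, of mass at most $2$, and let it satisfy \eqref{eq:F}. Assume that, for $0<t\le T$,
\[
(S^b_tf)^{m-1}\le\frac At,\qquad\|b(t)-\widetilde b(t)\|_{C^2}\le\zeta\Lambda^{Nt}.
\]
Then the split evolution with drift $\widetilde b$ and step $h=1/\Lambda$ satisfies
\[
\big\|S^b_tf-\widehat S^{\,\widetilde b}_tf\big\|_w\le CA\Big(\frac\zeta N+\Lambda^{-1/3}\Big)\Lambda^{Nt},\qquad0\le t\le T .
\]
\end{theorem}

\begin{proof}
Call the two solutions $u$ and $\widehat u$, and let $X$ and $\widetilde X$ be the flows of $b$ and $\widetilde b$. Put
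\[
\omega=N\log\Lambda,\qquad\delta(t)=\min\{t,h\}+\zeta\,\frac{e^{\omega t}-1}\omega,\qquad\ell(t)=\log\frac1{t-\ut}\ge\log\Lambda .
\]

\textbf{Step 1. Aligning the two solutions.}
The solutions may have high peaks at slightly different places, so we first move one onto the other. Let
\[
\Theta_t=X_t\circ\widetilde X_\ut^{-1},\qquad w=\Theta_{t\#}\widehat u .
\]
The maps $\Theta_t$ and their inverses are bounded in $C^2$. Gronwall's lemma for the flows and their first two derivatives gives $\|\Theta_t-\mathrm{id}\|_{C^2}\le C\delta(t)$. The function $w$ is continuous across the times $kh$, and between them
\[
\partial_tw+\diver(bw)=\Theta_\#\Delta\widehat v .
\]
The potential of the right-hand side is
\[
\Gamma(\Theta_\#\Delta\widehat v)(\Theta x)=-\widehat v(x)+\int\widehat v+R(x),\qquad R(x)=\int K_\Theta(x,y)\Delta\widehat v(y)\diff y,
\]
where $K_\Theta(x,y)=\Gamma(\Theta x-\Theta y)-\Gamma(x-y)$. This kernel satisfies
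\begin{equation}\label{eq:kernel}
|D^j_yK_\Theta(x,y)|\le C\delta(t)\,|x-y|^{2-n-j},\qquad j=0,1,2 .
\end{equation}
Indeed, for small $\delta$ write $\Theta=\mathrm{id}+\vartheta$. The maps $\Theta^s=\mathrm{id}+s\vartheta$ are uniformly bi-Lipschitz, and
\[
K_\Theta(x,y)=\int_0^1\nabla\Gamma(\Theta^sx-\Theta^sy)\cdot(\vartheta(x)-\vartheta(y))\diff s .
\]
If $\delta$ is not small, we bound the two terms of $K_\Theta$ separately. The kernel of $\cK$ satisfies \eqref{eq:kernel} with $C$ in place of $C\delta(t)$.

\textbf{Step 2. The equation for the difference of the potentials.}
Define
\[
Z=\Gamma(u-w)-\int_0^t\!\!\int(v-\widehat v).
\]
Since $u$ and $w$ have the same mass, $-\Delta Z=u-w$. By \eqref{eq:commutator},
\begin{equation}\label{eq:Z}
\cD Z=\overline\alpha\,\Delta Z-\cK\Delta Z+F,\qquad\overline\alpha=\frac{u^m-w^m}{u-w},\qquad F=(\widehat v-R)\circ\Theta^{-1}-w^m .
\end{equation}
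By concavity, $0\le\overline\alpha\le u^{m-1}\le A/t$. We measure $Z$ by
\[
d(t)=\max_x\frac{|Z|}\Omega,\qquad\Omega=8A+\Gamma(X_{t\#}f).
\]

\textbf{Step 3. The two error terms.}
Let $\widehat\Omega=1+\Gamma(\widetilde X_{\ut\#}f)$. Since $\Theta$ is bi-Lipschitz, $\widehat\Omega\le C\,\Omega\circ\Theta$. The measures $X_{t\#}f$ and $\widetilde X_{\ut\#}f$ satisfy \eqref{eq:F} with $C\Lambda$ in place of $\Lambda$. Lemma \ref{lem:upper} and \eqref{eq:BC} give
\[
t\widehat v\le C\widehat\Omega,\qquad\Delta(t\widehat v)\le\frac{C\,t^{1-q}}{t-\ut}\,\widehat\Omega^q,\qquad|\Delta Z|\le u+w\le Ct^{-q}\Omega^q .
\]
We apply Lemma \ref{lem:log} twice, both times with the parameter $C(t-\ut)^{-q-1}$, whose logarithm is at most $C\ell(t)$.

First take the function $t\widehat v/C$, the weight $\widehat\Omega$ and the kernel $K_\Theta$. This gives $|R|\le C\ell\,\delta\,\widehat\Omega/t$. Moreover $w^m\circ\Theta=\widehat v\,(\det D\Theta)^{-m}$, so $|\widehat v-w^m\circ\Theta|\le C\delta\,\widehat v$. Next take the function $Z/(d+h)$, the weight $\Omega$ and the kernel of $\cK$. Altogether,
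\[
|F|\le C\ell(t)\frac{\delta(t)}t\,\Omega,\qquad|\cK\Delta Z|\le C\ell(t)\,(d+h)\,\Omega .
\]

\textbf{Step 4. The maximum principle.}
We have $\overline\alpha\,\Delta\Omega\le2A/t\le\Omega/(4t)$ and $h\le\delta(t)/t$. Applying \eqref{eq:max} to $\pm Z$ and using \eqref{eq:Z}, we find
\[
d'\le\frac d{4t}+C\ell(t)\Big(d+\frac{\delta(t)}t\Big)\qquad\text{for a.e. }t .
\]
Since $f$ is smooth, $t^{-1/4}d(t)\to0$ as $t\to0$. The mean of $\ell^k$ over a time step is at most $C_k\log^k\Lambda$. Hence $\exp(C\int_s^t\ell)\le C'e^{\omega(t-s)/2}$ if $N_0$ is large. Also $\delta(s)/s\le(h/s)^{1/2}+\zeta e^{\omega s}$. Gronwall's lemma yields
\[
e^{-\omega t}d(t)\le Ch^{1/2}\int_0^ts^{-3/4}\ell(s)\diff s+C\zeta\int_0^t\Big(\frac ts\Big)^{1/4}\ell(s)\,e^{-\omega(t-s)/2}\diff s .
\]
The first integral is at most $C\|\ell\|_{L^8(0,1)}\le C\log\Lambda$. For the second one we use
\[
\int_0^t\Big(\frac ts\Big)^{1/2}e^{-\omega(t-s)/2}\diff s\le\frac C\omega,\qquad\int_0^t\ell(s)^2e^{-\omega(t-s)/2}\diff s\le\frac{C\log^2\Lambda}\omega .
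\]
The former follows by splitting at $t/2$. The latter follows by summing over the time steps, since $\omega h\le1$. By the Cauchy--Schwarz inequality, the second integral is at most $C\log\Lambda/\omega=C/N$. Therefore
\[
d(t)\le C\big(\Lambda^{-1/3}+\zeta/N\big)e^{\omega t}.
\]
Finally, $\|u-w\|_w\le C\|Z\|_{L^1}\le CA\,d$, and $\|w-\widehat u\|_w\le C\delta\le C(h+\zeta e^{\omega t}/N)$.
\end{proof}

\begin{corollary}[Splitting converges uniformly in the datum]\label{cor:split}
Let $b$ be a smooth drift with $\|b(t)\|_{C^3}\le B$. There are $T_0,\gamma_0,C>0$, depending only on $n,m,B$, such that for all $f\in L^1_+$ of mass at most $1$,
\[
\|S_tf-\widehat S_tf\|_w\le Ch^{\gamma_0},\qquad0\le t\le T_0 .
\]
\end{corollary}

\begin{proof}
We may assume that $\Lambda=1/h$ is large. Let $f^\Lambda$ be the truncation given by Lemma \ref{lem:frostman}. We apply \eqref{eq:trap2} to both evolutions, with $\kappa\le C\Lambda^{-1/p}$. Since $|X_t-\widehat X_t|\le Ch$, replacing $f$ by $f^\Lambda$ changes $S_tf-\widehat S_tf$ by at most $C(\Lambda^{-m/p}+h)$.

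Next we replace $f^\Lambda$ by $\eta_\ee*f^\Lambda+\Lambda^{-1/12}$ with $\ee$ small. By \eqref{eq:contraction} this costs $C\Lambda^{-1/12}$. The new exact solution is at least $e^{-L}\Lambda^{-1/12}$. So Theorem \ref{thm:key} applies with $\widetilde b=b$, $\zeta=0$, $N=N_0$ and $A=e^L\Lambda^{1/12}$. It gives the bound $C\Lambda^{N_0t-1/4}$, and we take $T_0=1/(8N_0)$.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

\subsection{The Fast Diffusion Equation}

Solutions attain their initial data in $W^{-2,q}$, the dual of $W^{2,p}$. We show that the semigroup $P_t=S^0_t$ is H\"older continuous from this space into $L^1$.

\begin{lemma}[Continuity from $W^{-2,q}$ to $L^1$]\label{lem:pure}
Let $f_1,f_2\in L^1_+$ have mass at most $1$, and let $f_1-f_2=-\Delta Z_0$ with $Z_0\in L^q$. Then
\[
\|P_tf_1-P_tf_2\|_{L^1}\le C\big(\|Z_0\|_{L^q}/t\big)^{\frac{1-m}2}.
\]
\end{lemma}

\begin{proof}
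After mollifying and adding a small constant, we may take $f_1,f_2$ smooth and positive. We may also assume $0<s:=\|Z_0\|_{L^q}\le t$. Let $Z(t)=Z_0+\int_0^t(v_2-v_1)$, so that $\Delta Z=u_2-u_1$.

\textbf{Step 1. The potentials.}
By convexity, $q\,\partial_tZ\le v_1^{1-q}\Delta Z$. Put $r=Z/v_1$. For a smooth convex function $\beta$, integration by parts gives
\[
\int\beta'(r)\Delta(v_1r)=-\int\beta''(r)\,v_1|\nabla r|^2+\int\big(r\beta'(r)-\beta(r)\big)\Delta v_1 .
\]
We drop the first term on the right, let $\beta\to r_+^q/q$ in $C^1$, and use \eqref{eq:BC}:
\[
\frac{\diff}{\diff t}\int Z_+^q\le\int r_+^{q-1}\Delta(v_1r)\le\frac1p\int r_+^q\Delta v_1\le\frac1t\int r_+^qu_1=\frac1t\int Z_+^q .
\]
The same holds for $Z_-$, by exchanging the two solutions. Since $\|Z(s)\|_{L^q}\le Cs$ by conservation of mass, we get
\begin{equation}\label{eq:nagumo}
\|Z(t)\|_{L^q}\le(t/s)^m\|Z(s)\|_{L^q}\le Ct\,(s/t)^{1-m},\qquad t\ge s .
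\end{equation}

\textbf{Step 2. The densities.}
Let $0<\tau\le t$. By \eqref{eq:BC}, $t^{-mp}v_i$ is non-increasing in time. Hence
\[
\Big(1+\frac\tau t\Big)^{-mp}v_1(t+\tau)\le\frac1\tau\int_t^{t+\tau}v_1\le\Big(1+\frac\tau t\Big)^{mp}v_2(t)+\frac{Z(t)-Z(t+\tau)}\tau .
\]
With $\tau=t(s/t)^{(1-m)/2}$, \eqref{eq:nagumo} gives $\|(v_1(t+\tau)-v_2(t))_+\|_{L^q}\le C\tau/t$. By H\"older's inequality, $\int(u_1(t+\tau)-u_2(t))_+\le C\tau/t$. The masses are equal, so $\|u_1(t+\tau)-u_2(t)\|_{L^1}\le C\tau/t$. To conclude, note that $\|\partial_tu_1\|_{L^1}=2\int(\partial_tu_1)_+\le C/t$.
\end{proof}

\subsection{A given drift}

\begin{theorem}[Well-posedness of \eqref{eq:Pb}]\label{thm:given}
Let $b$ be a smooth drift. For each probability measure $\mu_0$, problem \eqref{eq:Pb} has exactly one solution. It is the narrow limit of $S_t(\eta_\ee*\mu_0+a)$ as $\ee,a\searrow0$, and the map $\mu_0\mapsto\mu_t$ is a contraction in total variation.
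\end{theorem}

\begin{proof}
By Proposition \ref{prop:compact} and \eqref{eq:contraction}, only uniqueness needs a proof. Let $\mu$ be any solution.

\textbf{Step 1. The polar part is transported.}
Testing with $\varphi\circ X_t^{-1}$ and using $\|\rho^m\|_{L^q}\le1$, we obtain
\begin{equation}\label{eq:trace}
\|(X_t^{-1})_\#\mu_t-\mu_0\|_{W^{-2,q}}\le Ct .
\end{equation}
By \ref{A3}, these two measures agree on polar sets. Thus $\mu_t^\pol=X_{t\#}\mu_0^\pol$. By (b), \eqref{eq:structure} holds for a.e.\ $t$, and $\rho_t$ has the mass of $\mu_0^\dif$. We call such a time \emph{good} if it is also a Lebesgue point of $t\mapsto\rho_t\in L^1$.

\textbf{Step 2. Between good times, $\rho$ is the $L^1$ solution.}
Let $s<t$ be good, and let $u$ be a positive classical solution on $[s,t]$. Take $z$ as in (c) with $k>\sup u$, and put $y=u-z$. Then
\[
\partial_ty+\diver(by)\le\Delta(\overline\alpha y),
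\]
where $\overline\alpha=(u^m-z^m)/(u-z)$ lies between two positive constants. We use the classical duality argument. Choose smooth $\alpha_j\to\overline\alpha$ in $L^2$ with the same bounds, and solve $\cD\phi_j+\alpha_j\Delta\phi_j=0$ backwards from a smooth $\phi_j(t)=\phi$ with $0\le\phi\le1$. Then $0\le\phi_j\le1$. Multiplying the equation by $\Delta\phi_j$ shows that $\Delta\phi_j$ is bounded in $L^2((s,t)\times\Td)$. Therefore
\[
\int y(t)\phi\le\int y(s)\phi_j(s)+\int_s^t\!\!\int y\,(\overline\alpha-\alpha_j)\Delta\phi_j\le\int y_+(s)+o(1).
\]
This means $\int(u(t)-\rho_t)_+\le\int(u(s)-\rho_s)_+$. Letting $u(s)\to\rho_s$ in $L^1$, we get $\rho_t\ge S_{t,s}\rho_s$, where $S_{t,s}$ is the evolution started at time $s$. Both sides have the same mass, so $\rho_t=S_{t,s}\rho_s$.

\textbf{Step 3. The initial time.}
Let $\mu'$ be another solution with the same datum, and let $s<t\le T_0$ be good for both. By Step 1, $\rho_s-\rho_s'=\mu_s-\mu_s'$. By \eqref{eq:trace} and elliptic regularity, this equals $-\Delta Z_0$ with $\|Z_0\|_{L^q}\le Cs$.

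Start the split evolution at time $s$, with step $h<t-s$. Its first step is $P_h$, and all later operations are $L^1$ contractions. By Step 2, Corollary \ref{cor:split} and Lemma \ref{lem:pure},
\[
\|\rho_t-\rho_t'\|_w\le Ch^{\gamma_0}+C(s/h)^{\frac{1-m}2}.
\]
Let $s\to0$ and then $h\to0$. By narrow continuity, $\mu=\mu'$ on $[0,T_0]$. Since $T_0$ depends only on the drift, we can iterate.
\end{proof}

\subsection{The problem with interaction}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mu,\widetilde\mu$ be solutions of \eqref{eq:P} with drifts $b,\widetilde b$, and let $\kappa_0=\|\mu_0-\widetilde\mu_0\|_\TV$. By (a), both curves are Lipschitz in time for $\|\cdot\|_w$. So the drifts are smooth, and
\begin{equation}\label{eq:drifts}
\|b(t)-\widetilde b(t)\|_{C^2}\le C\|W\|_{C^5}\|\mu_t-\widetilde\mu_t\|_w .
\end{equation}
Let $\overline\mu$ be the solution with the given drift $\widetilde b$ and datum $\mu_0$. By Theorem \ref{thm:given}, $\|\overline\mu_t-\widetilde\mu_t\|_\TV\le\kappa_0$. Put $\gamma=m/p\le\frac14$ and, for $N\ge N_0$,
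\[
\zeta=\sup_{0\le t\le1}\Lambda^{-Nt}\|b(t)-\widetilde b(t)\|_{C^2}.
\]

\textbf{Step 1. Same datum, different drifts.}
We claim that there is $C_*$, depending on $\mu_0$ but not on $N$, $\Lambda$ or $\widetilde\mu$, such that for $\Lambda\ge\Lambda_0(\mu_0,N)$
\begin{equation}\label{eq:claim}
\|\mu_t-\overline\mu_t\|_w\le C_*\Big(\frac\zeta N+\Lambda^{-\gamma}\Big)\Lambda^{Nt},\qquad0\le t\le1 .
\end{equation}
The two flows satisfy
\begin{equation}\label{eq:flows}
|X_t-\widetilde X_t|\le C\zeta\Lambda^{Nt}/N .
\end{equation}
If $\mu_0^\dif=0$, both solutions are push-forwards of $\mu_0$, and \eqref{eq:claim} follows.

Otherwise, apply Lemma \ref{lem:frostman} to $\mu_0$. The intersection of the sets $O_\Lambda$ is polar, so $\mu_0^\dif$ charges the complement of some $O_{\Lambda_1}$. By \ref{A3}, there is a measure $\nu\ne0$ with $\Gamma\nu\in L^q$ and $0\le\nu\le\mu_0^\Lambda$ for all $\Lambda\ge\Lambda_1$. Let
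\[
f=\eta_\ee*\mu_0+\ee,\qquad f'=\eta_\ee*\mu_0^\Lambda+\ee .
\]
By Lemma \ref{lem:lower}, for either drift, $(S_tf')^{m-1}\le A/t$ with $A\ge1$ independent of $\Lambda$ and $\ee$. We apply Theorem \ref{thm:key} to the pairs $(b,\widetilde b)$ and $(\widetilde b,\widetilde b)$, and obtain
\[
\big\|S^b_tf'-S^{\widetilde b}_tf'\big\|_w\le CA\Big(\frac\zeta N+\Lambda^{-1/3}\Big)\Lambda^{Nt}.
\]
By \eqref{eq:portmanteau} and \eqref{eq:trap2},
\[
\limsup_{\ee\to0}\big\|S^b_tf-S^b_tf'-X_{t\#}(f-f')\big\|_w\le C\Lambda^{-\gamma},
\]
and likewise for $\widetilde b$. The two push-forwards of $f-f'$ are compared by \eqref{eq:flows}. Finally, $S^b_tf\to\mu_t$ and $S_t^{\widetilde b}f\to\overline\mu_t$ by Theorem \ref{thm:given}. This proves \eqref{eq:claim}.

\textbf{Step 2. Conclusion.}
By \eqref{eq:drifts} and \eqref{eq:claim}, $\zeta\le CC_*(\zeta/N+\Lambda^{-\gamma})+C\kappa_0$. We fix $N\ge\max\{N_0,2CC_*\}$ and absorb the first term. Then
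\[
\|\mu_t-\widetilde\mu_t\|_w\le C\big(\Lambda^{-\gamma}+\kappa_0\big)\Lambda^{Nt}\qquad\text{for all }\Lambda\ge\Lambda_0,\ t\le1,
\]
where $C$ and $N$ do not depend on $\Lambda$.

If $\kappa_0=0$, we let $\Lambda\to\infty$ and find $\mu_t=\widetilde\mu_t$ for $t<\gamma/N$. This applies to every datum. If the maximal interval $[0,t_*]$ on which the solutions agree were bounded, we could restart at $t_*$ and extend it. Hence the solution is unique. If $\kappa_0>0$, the choice $\Lambda=\Lambda_0(2/\kappa_0)^{1/\gamma}$ gives the estimate in item 4. The statement for $W=0$ is Theorem \ref{thm:given}. Existence and items 1--3 follow from Corollary \ref{cor:existence} and uniqueness.
\end{proof}

\section{The problem in $\Rd$}\label{sec:Rn}

We approximate $\Rd$ by large tori. The energy confines the mass, and this lets us compare the approximations with solutions on a fixed torus.

\begin{proof}[Proof of Theorem \ref{thm:Rn}]
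\textbf{Step 1. Approximation.}
We identify the torus of side $j$ with $Q_j=(-\frac j2,\frac j2]^n$, and extend densities by zero outside $Q_j$. Define $V_j=c_Vs_j^{\lambda/2}$ and $W_j=c_Ws_j^{\lambda/2}$, where
\[
s_j(x)=j^{-2}+\sum_{i=1}^n\Big(\frac j\pi\sin\frac{\pi x_i}j\Big)^2 .
\]
We have $s_j\ge4|x|^2/\pi^2$ in $Q_j$. In all of $\Rd$ we have $s_j\le j^{-2}+|x|^2$ and $|D^i(s_j^{\lambda/2})|\le C(1+|x|)^{\lambda-i}$ for $i=1,2$. Let $u_j$ be the classical periodic solution with these potentials and the datum
\[
f_j=\eta_{1/j}*(\mu_0|_{B_{j/4}})+a_j,\qquad a_j=j^{-n-\lambda-1}.
\]
These data converge to $\mu_0$ narrowly and with their moments of order $\lambda$. With Jensen's inequality, we see that their energies satisfy $\limsup\cF_j[f_j]\le\cF[\mu_0]$.

\textbf{Step 2. Bounds.}
Let $I(t)$ be the sum of the two potential terms in $\cF_j[u_j(t)]$, and let $d_j$ be the periodic distance. There is a point $y=y(t)$ with $\int d_j(x,y)^\lambda u_j\le CI$. We take $y=0$ if $c_V>0$, and otherwise find $y$ by averaging. Since $m>\frac n{n+\lambda}$ means $\lambda mp>n$, H\"older's inequality gives
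\[
\int u_j^m\le\Big(\int\big(1+d_j(x,y)^\lambda\big)u_j\Big)^m\Big(\int_\Rd(1+|x|^\lambda)^{-mp}\Big)^{1-m}\le C(1+I)^m .
\]
By \eqref{eq:energyj}, the quantities $I$, $\int u_j^m$ and $\iint|J_j|^2/u_j$ are uniformly bounded. The last bound shows that the first moment of $u_j$ is at most $C(1+\sqrt t)$. Hence $y$ stays bounded on $[0,T]$, and there
\begin{equation}\label{eq:moments}
\int|x|^\lambda u_j+\int u_j^m\le C,\qquad|D^ib_j|\le C(1+|x|)^{\lambda-1-i}\quad(i=0,1).
\end{equation}
Along a subsequence, $u_j(t)$ converges narrowly, locally uniformly in $t$, to a narrowly continuous curve of probability measures $\mu_t$. The drifts converge locally uniformly to $b=-\nabla(V+W*\mu)$.

The function $V+W*\mu_t$ is convex. By \eqref{eq:moments}, it exceeds its value at $0$ when $|x|\ge R_0(T)$. So $b\cdot x\le0$ there, and the flow $X_t$ maps $B_R$ into itself for $R\ge R_0$ and $t\le T$.

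\textbf{Step 3. Comparison with a fixed torus.}
Fix $R\ge\max\{R_0,1\}$. Let $\chi$ be a standard cut-off function, equal to $1$ in $B_R$ and supported in $B_{2R}$. For $j\ge10R$, let $\widetilde u_j$ be the solution on the torus of side $10R$ with the given drift $\chi(x/2)b_j$ and the datum $\eta_{1/j}*(\mu_0|_{B_R})+a_j$. In $B_{2R}$ the functions $u_j$ and $\widetilde u_j$ solve the same equation. By Kato's inequality and \eqref{eq:moments},
\[
\frac{\diff}{\diff t}\int\chi\,(u_j-\widetilde u_j)_+\le\int|\Delta\chi|\,u_j^m+\int|b_j||\nabla\chi|\,u_j\le CR^{-2}.
\]
The initial value of this integral is at most $CR^{-\lambda}$, and so is $\int(1-\chi)u_j$. Since $\int\widetilde u_j\le\int u_j$, we conclude that
\begin{equation}\label{eq:close}
\|u_j(t)-\widetilde u_j(t)\|_{L^1(\Rd)}\le CR^{-2},\qquad0\le t\le T,
\end{equation}
with $C$ independent of $j$ and $R$.

\textbf{Step 4. The limit.}
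By scaling, Proposition \ref{prop:compact} holds on the torus of side $10R$. Along a subsequence, it gives
\[
\widetilde u_j(t)\to\rho^R_t+X_{t\#}(\mu_0^\pol|_{B_R})\quad\text{for }t>0,\qquad\widetilde u_j^m\to(\rho^R)^m\quad\text{in }L^1,
\]
where $\rho_t^R\in L^1_+$. By \eqref{eq:close}, $\|\mu_t-\rho_t^R-X_{t\#}\mu_0^\pol\|_\TV\le CR^{-2}$. Letting $R\to\infty$ proves \eqref{eq:structure}, and hence (b). It also shows that $\|\rho_t-\rho^R_t\|_{L^1}\le CR^{-2}$.

On a compact set $K$ we have $\int_K|f^m-g^m|\le|K|^{1-m}\|f-g\|_{L^1}^m$ for $f,g\ge0$. Therefore $u_j^m\to\rho^m$ in $L^1_{loc}$, which gives (a) and (c). Finally, \eqref{eq:energy} follows from \eqref{eq:energyj} as in Corollary \ref{cor:existence}. The potential terms are non-negative, hence lower semicontinuous, and the tails of the internal energy are controlled by $\int_{|x|>R}u_j^m\le CR^{n(1-m)-\lambda m}\to0$.
\end{proof}

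\section{Final comments}\label{sec:final}

\begin{enumerate}
\item Condition (b) cannot be dropped. If $V=W=0$, every singular measure, kept constant in time, satisfies (a), (c) and \eqref{eq:energy}. Unless the measure is carried by a polar set, this curve differs from the solution of Theorem \ref{thm:main}. We have not examined whether (c) follows from (a) and (b).

\item For $m\le1-\frac2n$, total variation cannot be replaced by a Wasserstein distance in item 4 of Theorem \ref{thm:main}. If $V=W=0$, finite sums of Dirac deltas are stationary solutions. They are narrowly dense, while smooth non-constant data do move. So in this range the flow is not narrowly continuous in the datum.

\item The smoothness of $V$ and $W$ is needed only for uniqueness. Proposition \ref{prop:compact} uses just the Lipschitz constant of the drift. After mollifying the potentials, it gives solutions satisfying \eqref{eq:structure} for $V,W\in W^{2,\infty}(\Td)$, which is the regularity assumed in \cite{CGV,CFG}.

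\item Two questions remain open. The first is uniqueness in Theorem \ref{thm:Rn}. For $\lambda>2$ the constants of Theorem \ref{thm:key} grow too fast with $R$ to be combined with \eqref{eq:close}. The second is whether the minimising movement scheme of \cite{AGS}, started from an arbitrary measure, converges to the solution found here.
\end{enumerate}

\appendix

\section{Recalling some facts on capacities}\label{app:cap}

For $E\subset\Td$ let
\[
\Capa(E)=\inf\big\{\|g\|_{L^p}^p:\ g\ge0,\ \Gamma g\ge1\text{ on }E\big\}.
\]
Near the origin $\Gamma$ is comparable to the Bessel kernel of order $2$, so the null sets of $\Capa$ are the polar sets. The following facts are local, and pass from $\Rd$ to $\Td$ by a partition of unity.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Capa$ is countably subadditive, and $\Capa(B_r)\le Cr^{n-2p}$ for $r\le10$. Polar sets have zero Lebesgue measure, and bi-Lipschitz homeomorphisms preserve them. All of this follows directly from the definition; see \cite[Chapter 2]{AH}.
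\item\label{A2} Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. Then $\|\theta(\Gamma g)\|_{W^{2,p}}\le C\|g\|_{L^p}$ for all $g\ge0$. This is the smooth truncation theorem \cite[Theorem 3.3.3]{AH}. It follows from the Calder\'on--Zygmund estimate and the inequality $|\nabla\Gamma g|^2\le C\,\Gamma g\cdot\mathcal Mg$, where $\mathcal M$ is the maximal operator.
\item\label{A3} A finite signed measure that belongs to $W^{-2,q}$ vanishes on polar Borel sets. Conversely, a finite non-negative measure that vanishes on polar sets is the increasing limit of non-negative measures $\nu\in W^{-2,q}$, that is, with $\Gamma\nu\in L^q$. See \cite{FP} and \cite[Section 4]{BP}.
\end{enumerate}
The measure $\mu^\pol$ is the restriction of $\mu$ to a polar Borel set of maximal measure.

\section{A logarithmic inequality with a potential as weight}\label{app:log}

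The next inequality is of the same kind as that of Beale, Kato and Majda \cite{BKM}. Here the norm is weighted by a potential that may be arbitrarily large on a complicated set, and the Laplacian is only bounded from above.

\begin{lemma}\label{lem:log}
Let $\Lambda\ge3$. Let $\nu\ge0$ be smooth, of mass at most $2$, and let it satisfy \eqref{eq:F}. Let $\Omega=A+\Gamma\nu$ with $1\le A\le\Lambda$. Assume that $E\in C^2(\Td)$ and $K\in C^2(\Td\setminus\{x_0\})$ satisfy
\[
|E|\le\Omega,\qquad\Delta E\le\Lambda\,\Omega^q,\qquad|D^jK(y)|\le|y-x_0|^{2-n-j}\quad(j=0,1,2).
\]
Then, with $C=C(n,m)$,
\[
\Big|\int K\Delta E\Big|\le C\,\Omega(x_0)\log\Lambda .
\]
\end{lemma}

\begin{proof}
Take $x_0=0$ and put $H=\Omega(0)\ge1$. Since $|\Delta\Omega|\le\nu+2$, we have $|\int K\Delta\Omega|\le CH$. So we may replace $E$ by $G=E+2\Omega$, which satisfies
\[
\Omega\le G\le3\Omega,\qquad\Delta G\le C\Lambda\Omega^q .
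\]

\textbf{Step 1. The set where the weight is large.}
If $|z-y|>|y|/2$, then $|z|<3|z-y|$, and so $\Gamma(y-z)\le C_1\Gamma(z)$ for some $C_1\ge1$. Hence
\[
(\Omega(y)-C_1H)_+\le\int_{|z-y|\le|y|/2}\Gamma(y-z)\,\nu(z)\diff z .
\]
In this integral $|y|\ge\frac23|z|$ and $|y-z|\le|z|$. By Fubini's theorem,
\begin{equation}\label{eq:thin}
\int|y|^{-n}(\Omega-C_1H)_+\diff y\le C\int|z|^{2-n}\nu(z)\diff z\le CH .
\end{equation}
Let $\beta$ be smooth, concave and non-decreasing, equal to the identity below $4C_1H$ and constant above $5C_1H$. Write $G=G_1+G_2$ with $G_1=\beta(G)$. Then $G_2$ vanishes near $0$, and $0\le G_2\le3(\Omega-C_1H)_+$. By \eqref{eq:thin},
\[
\Big|\int K\Delta G_2\Big|=\Big|\int G_2\,\Delta K\Big|\le CH .
\]
Since $\Omega\le5C_1H$ wherever $\beta'(G)\ne0$, the other part satisfies
\[
0\le G_1\le C\min\{H,\Omega\},\qquad\Delta G_1\le C_2\Lambda H^q .
\]

\textbf{Step 2. Small scales.}
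Define $r\le\frac18$ by $r^2=H^{1-q}/(64\Lambda)$. Let $\chi$ be a standard cut-off function, equal to $1$ in $B_r$ and supported in $B_{2r}$. The distribution $\Delta(|y|^{2-n}\chi)$ is a measure of total variation at most $C$. Since $|\Delta G_1|\le2C_2\Lambda H^q-\Delta G_1$,
\[
\Big|\int\chi K\Delta G_1\Big|\le\int|y|^{2-n}\chi\,\big(2C_2\Lambda H^q-\Delta G_1\big)\le C\Lambda H^qr^2+CH\le CH .
\]

\textbf{Step 3. Large scales.}
Let $s\le\sqrt n$. Using \eqref{eq:F} on dyadic annuli, together with $p>1$ and $A\le\Lambda$, we get
\[
s^{-n}\int_{B_s}\Omega\le CA+C\int\max\{|z|,s\}^{2-n}\nu(z)\diff z\le C\Lambda s^{2-2p}.
\]
Since $(p-1)(q-1)=1$, our choice of $r$ gives $r^{2-2p}=C\Lambda^{p-1}H$. We integrate by parts and split into the annuli $2^ir\le|y|<2^{i+1}r$:
\[
\Big|\int(1-\chi)K\Delta G_1\Big|\le C\int_{|y|\ge r}\frac{\min\{H,\Omega\}}{|y|^n}\diff y\le CH\sum_{i\ge0}\min\big\{1,\Lambda^p4^{-i(p-1)}\big\}\le CH\log\Lambda.\qedhere
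\]
\end{proof}

\end{document}
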